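\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\one{\mathbf{1}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\coker{\operatorname{coker}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Map{\operatorname{Map}}
\def\adm{\operatorname{adm}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Critical groups of random graphs with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $\Gamma$ act on a large set of vertices, and choose at random a graph that the action preserves. For every prime $p$, including those dividing $|\Gamma|$, we find the limiting distribution of the Sylow $p$-subgroup of its critical group, as a $\Gamma$-module with pairing. The law is built from independent classical random matrices, indexed by the indecomposable summands of the permutation lattice. For free actions and odd $p$ we obtain a closed formula of Cohen--Lenstra--Martinet type, and a cohomological description of the modules that occur. For reflections we obtain the law of the kernel and cokernel in Berget's exact sequence.
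\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\Gamma$ be a finite group. A \textbf{$\Gamma$-graph} is a finite graph on which $\Gamma$ acts by automorphisms. Vertices may be fixed, and the ends of an edge may be exchanged. To choose a $\Gamma$-graph at random, fix
\begin{enumerate}
\item subgroups $H_1,\dots,H_s$ of $\Gamma$, where $s\geq 1$,
\item a $\Gamma$-graph $G_0$ on a possibly empty vertex set $V_0$, and
\item a number $0<\varrho<1$.
\end{enumerate}
Let $V$ be the disjoint union of $V_0$ and, for each $i$, of $n_i$ copies of $\Gamma/H_i$. The \textbf{random $\Gamma$-graph} $G$ agrees with $G_0$ on $V_0$, and contains each remaining orbit of pairs of vertices independently with probability $\varrho$. Limits are taken as $n=\min n_i\to\infty$. This accounts for all actions: any sequence of $\Gamma$-sets of increasing size has a subsequence of this shape, and one can condition on the edges inside $V_0$.

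\begin{example}\label{ex:running}
Take $\Gamma=\{1,\phi\}$, $V_0=\emptyset$, $H_1=\Gamma$, $H_2=1$ and $\varrho=1/2$. Then $G$ is uniform among the simple graphs preserved by an involution with $n_1$ fixed points and $n_2$ two-cycles.
\end{example}

We study the critical group $K(G)$, also called the sandpile group or Jacobian. When $G$ is connected, its order is the number $\kappa(G)$ of spanning trees. It carries an action of $\Gamma$ and a perfect, symmetric, invariant pairing with values in $\QQ/\ZZ$. Write $K(G)_p$ for its Sylow $p$-subgroup.

If $p$ does not divide $|\Gamma|$, then $K(G)_p$ splits according to the characters of $\Gamma$. At the other primes there are exact sequences, such as those for coverings \cite{RT} and for dihedral actions \cite{GM}. Our starting point is the one for a reflection, which refines a factorization of $\kappa(G)$ due to Ciucu, Yan and Zhang \cite{CYZ}.

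\begin{theorem}[Berget \cite{Berget}]\label{thm:berget}
Let $G$ be obtained by gluing two copies of a connected graph $X$ along an axis consisting of $\ell\geq1$ disjoint paths, and let $\phi$ exchange the copies. Form $G_+$ from $X$ by subdividing the edges of the axis, and $G_-$ by collapsing the axis to a vertex. There is a homomorphism
\[
f^*:K(G_+)\oplus K(G_-)\to K(G)
\]
whose kernel and cokernel are killed by $2$. The cokernel is isomorphic to the space of $\phi$-fixed bicycles of $G$, and $|\coker f^*|=2^{\ell-1}|\ker f^*|$.
\end{theorem}

Such a sequence constrains $K(G)_p$ but does not say which modules occur, or how often. Without symmetry the answer is a theorem of Wood \cite{Wood}, extended to pairings by Hodges \cite{Hodges} as predicted in \cite{CKLPW}. For the Erd\H{o}s--R\'enyi graph and a finite abelian $p$-group $M$ with a perfect symmetric pairing $b$,
\begin{equation}\label{eq:wood}
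\PP\big(K(G)_p\cong (M,b)\big)\longrightarrow \frac{\prod_{i\geq1}(1-p^{1-2i})}{|M|\,|\Aut(M,b)|}.
\end{equation}
There are related laws for regular graphs \cite{Meszaros}, for bipartite graphs \cite{Singhal}, and for unrestricted, Hermitian and alternating matrices \cite{Wood2,Lee,NW}. None of these involves a group action. For class groups, the corresponding question is the subject of the Cohen--Martinet heuristics \cite{CM}, which in general exclude the primes dividing $|\Gamma|$. We answer the question for graphs at every prime.

A \textbf{lattice} is a $\ZZ_p\Gamma$-module that is free of finite rank over $\ZZ_p$. A \textbf{form} on a lattice $X$ is an invariant symmetric bilinear form, viewed as a map $X\to X^*$. It is \textbf{unimodular} if this map is an isomorphism. The cokernel of an injective form $A$ has a pairing, induced by $A^{-1}$. A map of lattices is \textbf{radical} if none of its components between indecomposable summands is an isomorphism.

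For an indecomposable lattice $Q$, the ring $\End_\Gamma(Q)$ is local. Let $k_Q$ be its residue field, of order $q=q_Q$. Call $Q$ \textbf{linear} if $Q\not\cong Q^*$. Otherwise duality induces an automorphism of $k_Q$, and $Q$ is \textbf{unitary} if this automorphism is nontrivial. In the remaining case $Q$ is \textbf{orthogonal} if it carries a unimodular form, and \textbf{symplectic} if not. To each type we attach a class of matrices over $k_Q$, a function and a constant.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{type}&\text{matrices}&d_Q(r)&c_Q\\ \hline
\text{linear}&\text{all}&r^2&\prod_{i\geq1}(1-q^{-i})\\
\text{unitary}&\text{Hermitian}&r^2/2&\prod_{i\geq1}(1+(-\sqrt q)^{-i})\\
\text{orthogonal}&\text{symmetric}&r(r+1)/2&\prod_{i\geq1}(1-q^{1-2i})\\
\text{symplectic}&\text{alternating}&r(r-1)/2&\prod_{i\geq1}(1-q^{1-2i})
\end{array}
\]
Put $(q)_r=\prod_{i=1}^r(1-q^{-i})$ and $\lambda_Q(r)=c_Q\,q^{-d_Q(r)}/(q)_r$, with two exceptions. For linear $Q$ the denominator is squared, and for symplectic $Q$ we set $\lambda_Q(r)=0$ when $r$ is odd. This is the limiting law of the corank of a uniform square matrix in the given class, of even size in the alternating case \cite{FG}.

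Let $\cQ$ be the set of isomorphism classes of indecomposable summands of the lattices $\ZZ_p[\Gamma/H_i]$. Let $\cQ_0$ contain one member of each set $\{Q,Q^*\}\subset\cQ$. Finally, let $N_0$ be the lattice of $\ZZ_p$-valued functions on $V_0\sqcup\Gamma/H_1\sqcup\dots\sqcup\Gamma/H_s$, modulo constants.

\begin{theorem*}
Let $\Gamma$ be any finite group and $p$ any prime. The $\Gamma$-module with pairing $K(G)_p$ converges in distribution, to a limit that depends neither on $\varrho$ nor on the relative sizes of the $n_i$. The limit is the cokernel of the random form
\begin{equation}\label{eq:limit}
\begin{pmatrix}A_0&B^*\\ B&A_1\end{pmatrix}
\quad\text{on } N_0\oplus U,\qquad U=\bigoplus_{Q\in\cQ}Q^{r_Q}.
\end{equation}
Here the $r_Q$ with $Q\in\cQ_0$ are independent with laws $\lambda_Q$, and $r_{Q^*}=r_Q$. Given these numbers, the three blocks are independent and Haar distributed: $A_1$ among the radical forms on $U$, $B$ in $\Hom_\Gamma(N_0,U^*)$, and $A_0$ in a coset of forms on $N_0$ described in Section~\ref{sec:forms}. If $V_0$ is empty, this coset consists of all forms.

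For finitely many primes $p$, the modules $K(G)_p$ are asymptotically independent.
\end{theorem*}

Thus the summands of permutation lattices take over the role that characters play when $p$ does not divide $|\Gamma|$. This is already visible in the number of spanning trees.

\begin{corollary}\label{cor:trees}
If $V_0=\emptyset$ and some $H_i$ contains a Sylow $p$-subgroup of $\Gamma$, then
\[
\PP\big(p\nmid\kappa(G)\big)\longrightarrow\prod_{Q\in\cQ_0}c_Q.
\]
\end{corollary}

For free actions and odd $p$ we evaluate every probability. In this case $\cQ$ consists of the indecomposable projective lattices, and we call a simple module symplectic if its projective cover is. Let $M$ be a finite $\ZZ_p\Gamma$-module with a perfect, symmetric, invariant pairing $b$. A class $\alpha\in H^1(\Gamma,M)$ defines an extension $0\to M\to M_\alpha\to\ZZ_p\to0$. Call $\alpha$ \textbf{admissible} if
\begin{enumerate}
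\item for all $H\leq\Gamma$ and $i\in\ZZ$, cup product with $\alpha$ gives an exact sequence of Tate cohomology groups
\[
0\to\widehat H^{i-1}(H,\ZZ_p)\to\widehat H^i(H,M)\to\widehat H^{i+1}(H,\QQ_p/\ZZ_p)\to0,
\]
where the second product uses $b$, and
\item for every symplectic simple module $S$, the dimension of $\Hom_\Gamma(M_\alpha,S)$ over $\End_\Gamma(S)$ is even.
\end{enumerate}
Let $\adm(M,b)$ be the number of admissible classes.

The number of square roots of $g\in\Gamma$ is a rational-valued virtual character. By Artin's induction theorem it equals $\sum_H a_H\operatorname{Ind}_H^\Gamma 1$ for some $a_H\in\QQ$. Let $\eta(H)$ be the $p$-part of $|H|\,|H^{\mathrm{ab}}|$, and put
\[
\omega(M)=\prod_{H\leq\Gamma}\left(\frac{\eta(\Gamma)}{\eta(H)}\,|M^H|\right)^{a_H}.
\]
When $|\Gamma|$ is odd we may take $\omega(M)=|M^\Gamma|$.

\begin{theorem}\label{thm:free}
Let $V$ consist of $n$ copies of $\Gamma$, and let $p$ be odd. Then
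\[
\PP\big(K(G)_p\cong(M,b)\big)\longrightarrow
\frac{\adm(M,b)}{\omega(M)\,|\Aut_\Gamma(M,b)|}\prod_{Q\in\cQ_0}c_Q .
\]
Moreover, $(M,b)$ arises from some connected graph on whose vertices $\Gamma$ acts freely if and only if it has an admissible class.
\end{theorem}

For $\Gamma=1$ this is \eqref{eq:wood}. Our last result determines the two outer terms of Berget's sequence.

\begin{corollary}\label{cor:berget}
Fix an axis consisting of $\ell\geq1$ disjoint paths. Let $X$ be the random graph for $\Gamma=1$ with this axis as $G_0$, and let $G$ be as in Theorem~\ref{thm:berget}. Then $K(G)_p$ converges in distribution for every $p$, and
\[
\PP\big(\ker f^*\cong(\ZZ/2)^e\big)\longrightarrow
\frac{2^{-\binom e2-\ell e}}{(2)_e}\prod_{i\geq\ell}\frac1{1+2^{-i}}.
\]
\end{corollary}

In Section~\ref{sec:forms} we replace the Laplacian by a smaller form with the same cokernel. Section~\ref{sec:haar} finds the law of this form when the edges have Haar distributed $p$-adic weights. Sections~\ref{sec:mixing} and~\ref{sec:compare} show that a random graph gives the same law, by a version of Wood's method of moments. Section~\ref{sec:free} treats free actions and Section~\ref{sec:reflect} treats reflections. The algebra of lattices that we need is collected in an appendix.

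\section{Critical groups and invariant forms}\label{sec:forms}

Let $N$ be the lattice of functions $V\to\ZZ_p$ modulo constants. Its dual $N^*$ consists of the vectors in $\ZZ_p^V$ with sum zero. A form on $N$ is an invariant symmetric matrix with zero row sums. It is therefore the Laplacian of a unique system of weights $w_e\in\ZZ_p$, one for each orbit $e$ of pairs of vertices. For a connected graph with Laplacian $L$,
\[
K(G)_p=\coker(L:N\to N^*),
\]
with the pairing induced by $L^{-1}$.

Fix $0<\epsilon\leq1/2$. A random weight is \textbf{balanced} if it lies in each residue class modulo $p$ with probability at most $1-\epsilon$. We use three random forms on $N$.
\begin{itemize}
\item $L$ has prescribed weights inside $V_0$, and independent balanced weights elsewhere. The Laplacian of $G$ is an example, with $\epsilon=\min(\varrho,1-\varrho)$.
\item $L'$ has the same prescribed weights, and independent Haar weights elsewhere.
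\item $L''$ is Haar distributed among all forms on $N$.
\end{itemize}

Let $V_1\subset V$ consist of $V_0$ and the first copy of each $\Gamma/H_i$. Sending every copy to the first one is an equivariant retraction $V\to V_1$. Pulling back along it gives
\[
N=N_0\oplus W,
\]
where $W$ consists of the functions vanishing on $V_1$. This is a permutation lattice, and $W\cong\bigoplus_{Q\in\cQ}Q^{m_Q}$ with every $m_Q\to\infty$.

For any form $L$ on $N$, let $r(L)=(r_Q(L))_{Q\in\cQ}$ be the corank of $L|_W$, as defined in Appendix~\ref{sec:lattices}. Put $U=\bigoplus Q^{r_Q(L)}$. Choose $\pi:W\to U$ according to Haar measure among the maps that are good for $L|_W$, in the sense of Lemma~\ref{lem:good}. That lemma shows that $L$ is unimodular on $W'=\ker\pi$. Hence $N=W'\oplus W'^\perp$, and $1\oplus\pi$ identifies $W'^\perp$ with $N_0\oplus U$.

The resulting form $A(L)$ on $N_0\oplus U$ is the \textbf{reduced form} of $L$. It is the Schur complement of $W'$, and its restriction to $U$ is radical. It has the same cokernel and pairing as $L$.

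The weights inside $V_0$ can be read from $L|_{N_0}$. Let $\cA$ be the coset of forms on $N_0$ for which they take the prescribed values. Let $\cT$ be the set of forms
\[
C^*\,\Xi^{-1}C,\qquad C\in\Hom_\Gamma(N_0,X^*),
\]
where $X$ is a direct sum of members of $\cQ$ and $\Xi$ is a unimodular form on $X$. This set is closed under addition and under multiplication by units, so it is a $\ZZ_p$-module. The coset in the Main Theorem is $\cA+\cT$.

We will prove the following more precise statement.

\begin{theorem}\label{thm:reduced}
The reduced form $A(L)$ converges in distribution to \eqref{eq:limit}. That is, for every $k$, the joint law of $r(L)$ and $A(L)$ modulo $p^k$ converges. If the weights are integers, balanced at each of finitely many primes, then the reduced forms at these primes are asymptotically independent.
\end{theorem}

\begin{proof}[Deduction of the Main Theorem]
The form \eqref{eq:limit} is almost surely injective. Indeed, $U$ carries a unimodular form by Corollary~\ref{cor:allowable}, and $p$ times this form is radical, so $\det A_1\neq0$ almost surely. The pairs in $V_1$ that do not lie inside $V_0$ form a connected graph, whose Laplacian $\Lambda$ is injective on $N_0$. The law of $A_0$ is invariant under adding $t\Lambda$ for $t\in\ZZ_p$. After this addition, the determinant of \eqref{eq:limit} is a nonzero polynomial in $t$.

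The cokernel and its pairing are locally constant on injective forms. For if $p^j$ kills $\coker A$ and $\tilde A\equiv A\pmod{p^{2j+1}}$, then $A$ and $\tilde A$ have the same image, and $\tilde A^{-1}-A^{-1}=A^{-1}(A-\tilde A)\tilde A^{-1}$ is integral. So $\coker L$ converges in distribution. In particular it is finite, and $G$ is connected, with probability tending to $1$.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{cor:trees}]
By Theorem~\ref{thm:reduced} we may replace $L$ by $L'=L''$, and ask for the probability that it is unimodular. Averaging over an orbit of size prime to $p$ shows that $\ZZ_p^V\cong\ZZ_p\oplus N$. The trivial lattice is orthogonal, so the multiplicities in $N$ are allowable. Now apply Corollary~\ref{cor:allowable}.
\end{proof}

\begin{example}
In Example~\ref{ex:running} with $p=2$ we have $\cQ=\{\ZZ_2,\ZZ_2\Gamma\}$. Both lattices are orthogonal with $q=2$, so each has constant $c=0.4194\ldots$. Thus $\kappa(G)$ is odd with limiting probability $c^2=0.1759\ldots$.

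If instead $\phi$ has no fixed vertex, then $N$ is the sum of the sign lattice and a free lattice. By Proposition~\ref{prop:residue}, the limiting probability is then $c/2=0.2097\ldots$.
\end{example}

\section{The reduced form for Haar weights}\label{sec:haar}

\begin{proposition}\label{prop:haar}
The reduced form $A(L')$ converges in distribution to \eqref{eq:limit}.
\end{proposition}

\begin{proof}
The blocks of $L'$ on $N_0\oplus W$ are independent and Haar distributed, the block on $N_0$ ranging over $\cA$. By Corollary~\ref{cor:allowable}, $r(L')$ has the stated limit.

Fix its value. Condition on the kernels of the residue maps of $L'|_W$, and on $\pi$. Write $W=U\oplus W'$ as in Lemma~\ref{lem:good}. By that lemma, the conditioning says exactly that $L'_{UU}$ and $L'_{W'U}$ are radical and that $\Xi=L'_{W'W'}$ is unimodular. The six blocks on $N_0\oplus U\oplus W'$ remain independent, and are Haar distributed subject to these conditions.

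Taking the Schur complement translates $L'_{UU}$ by a radical form and $L'_{UN_0}$ by a homomorphism. Both translations depend only on the other blocks. The results are thus distributed as $A_1$ and $B$, independently of the remaining block
\[
L'_{N_0N_0}-C^*\Xi^{-1}C,\qquad C=L'_{W'N_0}.
\]
It suffices to show that $C^*\Xi^{-1}C$ becomes Haar distributed on $\cT$.

Let $\chi$ be a nontrivial continuous character of $\cT$. For a unimodular form $\Theta$ on a sum of members of $\cQ$, put $h(\Theta)=|\EE\,\chi(C^*\Theta^{-1}C)|$, with $C$ Haar distributed. The function $h$ is continuous, at most $1$, and multiplicative on orthogonal sums. By the definition of $\cT$ the integrand is nonconstant for some $\Theta$, and then $h(\Theta)<1$. So for each $\delta>0$ there are a sum $X$ of members of $\cQ$ and a nonempty open set of unimodular forms on $X$ on which $h<\delta$.

The lattice $W'$ has a summand $X^t$ with $t\to\infty$. The restrictions of a Haar form to the $t$ copies are independent, so with probability tending to $1$ one of them lies in that open set. This persists after conditioning the form to be unimodular, an event whose probability is bounded below by Corollary~\ref{cor:allowable}. A unimodular restriction splits off orthogonally. Hence $h(\Xi)<\delta$ with probability tending to $1$, as required.
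\end{proof}

\section{A mixing property of the Laplacian}\label{sec:mixing}

In this section $M$ is any finite $\Gamma$-module. The weights of $L$ are balanced at each prime dividing $|M|$, and the random weights of $L'$ are uniform modulo $|M|$. Constants may depend on $M$, on $\epsilon$ and on the fixed data, but not on the prescribed weights. Balance is used in two ways. There is a constant $c>0$ such that
\[
|\EE\,\zeta^{w}|\leq e^{-c}\quad(\zeta^{|M|}=1,\ \zeta\neq1),
\qquad
\PP(wy=y')\leq1-\epsilon\quad(y\neq0),
\]
where $y,y'$ lie in any subquotient of $M$. We write $\|\cdot\|$ for the maximum norm of a function on a finite group.

Let $D$ be the group of vectors in $\ZZ^V$ with sum zero. For $\theta\in\Hom_\Gamma(D,M)$, let $\theta L\in\Map_\Gamma(V,M)$ be the equivariant function
\[
v\mapsto\sum_{u}w_{uv}\,\theta(v-u).
\]
Let $\mu_\theta$ and $\mu'_\theta$ be the laws of $\theta L$ and $\theta L'$.

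\begin{proposition}\label{prop:mixing}
We have $\sum_\theta\|\mu_\theta\|=O(1)$ and $\sum_\theta\|\mu_\theta-\mu'_\theta\|\to0$.
\end{proposition}

The form of this statement is borrowed from M\'esz\'aros \cite{Meszaros}, and the treatment of degenerate vectors follows Wood \cite{Wood}. We begin without a group action.

Let $\Lambda$ be the Laplacian of independent balanced weights on the pairs from $\{1,\dots,n\}$. For $x\in M^n$, let $E_x$ be the subgroup generated by the differences $x_a-x_b$, and let $\nu_x$ be the law of $\Lambda x\in E_x^n$. Call $x$ \textbf{typical} if it takes every value in $x_1+E_x$ at least $n/(2|M|)$ times. Let $R_x\subset E_x^n$ be the group of vectors with sum zero on each level set of $x$, and let $u_x$ be the uniform law on $R_x$. Since $M$ has finitely many cosets of subgroups,
\begin{equation}\label{eq:index}
[E_x^n:R_x]\leq|M|^{|M|}\qquad\text{and}\qquad\sum_x|E_x|^{-n}=O(1).
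\end{equation}

\begin{lemma}\label{lem:plain}
The sum of $\|\nu_x\|$ over the vectors that are not typical tends to $0$. Uniformly over typical vectors,
\[
\|\nu_x-\nu_x*u_x\|=o(|E_x|^{-n}),\qquad\text{and hence}\qquad\|\nu_x\|=O(|E_x|^{-n}).
\]
\end{lemma}

\begin{proof}
Call a value of $x$ popular if it occurs at least $\sqrt n$ times. Let $E'$ be generated by the differences of popular values. Form a set $S$ of $O(\sqrt n)$ indices by taking $\lceil\sqrt n\rceil$ indices for each popular value, and all indices with other values. Condition on all weights except those between $S$ and its complement. The coordinates $(\Lambda x)_a$ with $a\notin S$ are then independent.

A nontrivial character of $E'$ is nontrivial on $x_a-y$ for some popular $y$. So the contribution of the popular indices in $S$ to $(\Lambda x)_a$ lies in $E'$, and takes each value with probability at most $|E'|^{-1}+e^{-c\sqrt n}$. It follows that
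\[
\|\nu_x\|\leq|E'|^{-n}e^{o(n)}.
\]
If $E'\neq E_x$, some $b\in S$ has $x_a-x_b\notin E'$ for all $a\notin S$. To give $(\Lambda x)_a$ a specified value we must first give it the right class modulo $E'$. Because of $w_{ab}$, this has probability at most $1-\epsilon$. The bound therefore improves by a factor $(1-\epsilon)^n$.

At most $|E'|^ne^{o(n)}$ vectors have a given $E'$, so those with $E'\neq E_x$ contribute $o(1)$. By Chernoff's bound, at most $|E'|^ne^{-\Omega(n)}$ vectors with $E_x=E'$ fail to be typical. This proves the first claim.

Now let $x$ be typical and $E=E_x$. We write characters additively. A character $\xi=(\xi_a)$ of $E^n$ vanishes on $R_x$ exactly when it is constant on the level sets of $x$. Also
\[
\xi(\Lambda x)=\sum_{a<b}w_{ab}\,(\xi_a-\xi_b)(x_a-x_b).
\]
Let $\Delta(\xi)$ be the number of nonzero coefficients in this sum. Fourier inversion gives
\[
\|\nu_x-\nu_x*u_x\|\leq|E|^{-n}\sum_{\xi\notin R_x^\perp}e^{-c\Delta(\xi)}.
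\]

For each value $y$ of $x$, let $\xi^y$ be a most frequent value of $\xi$ on that level set. It occurs there at least $\delta n$ times, where $\delta=1/(2|M|^2)$. Let $t\geq1$ be the number of indices $a$ with $\xi_a\neq\xi^{x_a}$. We claim that $\Delta(\xi)\geq\delta^2tn$.

If $(\xi^y-\xi^z)(y-z)\neq0$ for some values $y,z$, then $\Delta(\xi)\geq\delta^2n^2$. Otherwise take one of the $t$ indices $a$. As $x$ takes every value in its coset, there is a value $z$ with $(\xi_a-\xi^{x_a})(x_a-z)\neq0$. Every $b$ with $x_b=z$ and $\xi_b=\xi^z$ then gives a nonzero coefficient. This proves the claim.

At most $|M|^{|M|}(n|M|)^t$ characters have a given $t$, so the sum over $\xi$ tends to $0$. The last assertion follows from \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
Let $v_{ia}$ be the identity coset in the $a$th copy of $\Gamma/H_i$. Evaluation at these vertices gives
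\[
\Map_\Gamma(V,M)=\Map_\Gamma(V_0,M)\times\prod_i(M^{H_i})^{n_i}.
\]
Define $x^i\in(M^{H_i})^{n_i}$ by $x^i_a=\theta(v_{ia}-v_{i1})$. These vectors determine $\theta$ up to boundedly many choices, namely its values on vectors supported on $V_1$. Write $E_i$, $R_i$, $\nu_i$ for the objects attached to $x^i$.

The orbits of the pairs $\{v_{ia},v_{ib}\}$ contribute $\Lambda_ix^i$ to the $i$th factor and nothing to the others, where the $\Lambda_i$ are independent Laplacians as in Lemma~\ref{lem:plain}. Thus $\mu_\theta$ is the convolution of $\bigotimes_i\nu_i$ with another probability measure, and $\|\mu_\theta\|\leq\prod_i\|\nu_i\|$. By the lemma and \eqref{eq:index}, the first assertion holds. For the same reason we may discard those $\theta$ for which some $x^i$ is not typical.

Put $R=0\times\prod_iR_i$. By the lemma, averaging $\mu_\theta$ over $R$ changes it by $o(\prod_i|E_i|^{-n_i})$ in norm. The same holds for $\mu'_\theta$. In view of \eqref{eq:index}, it remains to prove that
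\begin{equation}\label{eq:modR}
\PP(\theta L\in\psi+R)-\PP(\theta L'\in\psi+R)\longrightarrow0,
\end{equation}
uniformly in $\psi$ and the remaining $\theta$.

Call two copies of $\Gamma/H_i$ twins if the corresponding entries of $x^i$ agree. Each copy has at least $n/(2|M|)$ twins, counting itself. Exchanging two twins is an automorphism $\tau$ of the $\Gamma$-set $V$ that fixes $\theta$. Write $\theta L=\sum_ew_ey_e$, so that $y_{\tau e}=\tau y_e$. Put
\[
Y=\Map_\Gamma(V_0,M)\times\prod_iE_i^{n_i}.
\]

Suppose first that $y_e\notin Y$ for some $e$ with random weight. Then the coordinate of $y_e$ at some copy $O$ of $\Gamma/H_i$ is nonzero modulo $E_i$. The edges of $e$ meet $O$ and at most one other vertex orbit $O'$. Exchanging $O$ with each of its twins other than $O'$ gives one edge orbit for each of these twins, meeting none of the others. Condition on all other weights. The coordinates of $\theta L$ at these twins are independent, and each lies in a given class modulo $E_i$ with probability at most $1-\epsilon$. So both terms of \eqref{eq:modR} tend to $0$.

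Otherwise all such $y_e$ lie in $Y$. The group $Y/R$ has bounded order, and exchanges of twins act trivially on it. Every $e$ with random weight meets a vertex outside $V_0$. So each class $y_e+R$ that occurs does so for at least $n/(2|M|)-1$ orbits $e$. By Fourier inversion, the random part of $\theta L$ tends to the uniform law on the subgroup of $Y/R$ that these classes generate. The same is true of $\theta L'$, and the prescribed parts agree. This proves \eqref{eq:modR}.
\end{proof}

\section{Comparing $A(L)$ and $A(L')$}\label{sec:compare}

Fix $k\geq1$ and write $[X,Y]=\Hom_\Gamma(X,Y)/p^k$. A \textbf{statistic} is a function
\[
\Phi(L)=\sum_{\theta\in[X,N]}\ \sum_{\psi\in[X,N^*]}\gamma(\theta,\psi)\,\one(L\theta=\psi),
\]
where $X$ is a fixed lattice and $\sum_\psi|\gamma(\theta,\psi)|$ is bounded independently of $\theta$ and the $n_i$. A product of statistics is a statistic, for the direct sum of the lattices.

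Transposition embeds $[X,N]$ in $\Hom_\Gamma(D,X^*/p^k)$, and turns $L\theta=\psi$ into $\theta^*L=\psi^*$. Proposition~\ref{prop:mixing} therefore gives
\begin{equation}\label{eq:stat}
\EE\,\Phi(L)-\EE\,\Phi(L')\to0,\qquad\EE\,\Phi(L')=O(1)
\end{equation}
for every linear combination of statistics. Averaging over the prescribed weights shows that $\EE\,\Phi(L'')=O(1)$ too.

We need two examples. The first is $q_Q^{r_Q(L)}$. It is the number of $\theta\in[Q,W]$ for which the $W^*$-component of $L\theta$ is radical, divided by the number of radical elements of $[Q,W]$. Since $W\cong W^*$, this is a statistic with $\sum_\psi|\gamma(\theta,\psi)|\leq|[Q,N_0^*]|$.

For the second, fix an allowable vector $r$ and put $U=\bigoplus Q^{r_Q}$. Fix a form $A$ on $N_0\oplus U$ whose restriction to $U$ is radical. Let $Z(L)$ be $|[W,U]|^{-1}$ times the number of pairs $\theta\in[N_0\oplus U,N]$, $\pi\in[W,U]$ such that
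\begin{equation}\label{eq:pair}
(1\oplus\pi)\theta=1,\qquad L\theta=(1\oplus\pi)^*A.
\end{equation}
This is a statistic with $\sum_\psi|\gamma(\theta,\psi)|\leq1$. Put $t=r(L)-r$, and write $\gauss{t_Q}{j}$ for the Gaussian binomial coefficient with parameter $q_Q$.

\begin{lemma}\label{lem:Z}
If $Z(L)>0$ then $t\geq0$. If $t=0$ then
\[
Z(L)=\PP\big(A(L)\equiv A\bmod p^k\mid L\big)\prod_{Q\in\cQ}(q_Q)_{r_Q}.
\]
There is a constant $C$ such that, for all vectors $j\geq0$ indexed by $\cQ_0$,
\begin{equation}\label{eq:growth}
\EE\Big(Z(L')\prod_{Q\in\cQ_0}\gauss{r_Q(L')-r_Q}{j_Q}\Big)\leq C\prod_{Q\in\cQ_0}q_Q^{-d_Q(j_Q)}.
\end{equation}
\end{lemma}

\begin{proof}
Take a pair satisfying the first equation of \eqref{eq:pair}, and lift it to a pair of maps of lattices. After composing $\theta$ with the inverse of $(1\oplus\pi)\theta$, we may assume that this equation holds exactly. With $W'=\ker\pi$ we then have
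\[
N=\theta(N_0\oplus U)\oplus W',\qquad W=\theta U\oplus W'.
\]
The second equation says that, modulo $p^k$, the first diagonal block of $L$ is $A$ and the off-diagonal block is zero. It places no condition on $L|_{W'}$. When it holds, $t$ is the corank of $L|_{W'}$, so $t\geq0$.

If $t=0$, it follows that $\pi$ is good. Conversely, for a good $\pi$ the form $L|_{W'}$ is unimodular. So exactly one class $\theta$ satisfies the first equation and makes the off-diagonal block vanish. The first diagonal block is then the Schur complement. The proportion of good maps is $\prod_Q(q_Q)_{r_Q}$, which gives the second claim.

Conditioned on \eqref{eq:pair}, the form $L''|_{W'}$ is still Haar distributed. Corollary~\ref{cor:allowable} and the bound $\EE\,Z(L'')=O(1)$ now give \eqref{eq:growth} for $L''$. Modulo $p^k$, the form $L'$ is $L''$ conditioned on an event of fixed positive probability. This only changes $C$.
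\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Weight the law of $(t_Q)_{Q\in\cQ_0}$ by $Z$, once for $L$ and once for $L'$. This gives two sequences of finite measures on vectors of nonnegative integers. By \eqref{eq:stat}, each polynomial in the $q_Q^{t_Q}$ has bounded integrals against them, and the difference of its two integrals tends to $0$.

Both sequences are thus tight, and these polynomials are uniformly integrable. Let $\sigma$ and $\sigma'$ be limits along a common subsequence. They give the same integral to $\prod_Q\gauss{t_Q}{j_Q}$, and this integral obeys the bound \eqref{eq:growth}.

Put $z_Q=q_Q^{-1}$ for symplectic $Q$, and $z_Q=1$ otherwise. The $q$-binomial theorem states that
\begin{equation}\label{eq:qbinom}
\sum_{j\geq0}(-z)^jq^{\binom j2}\gauss tj=\prod_{i=0}^{t-1}(1-zq^i).
\end{equation}
For $z=1$ this is $\one(t=0)$. For $z=q^{-1}$ it is $\one(t=0)$ provided $t\neq1$, and $t_Q$ is even for symplectic $Q$ by Corollary~\ref{cor:allowable}. In all four types,
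\[
z_Q^{\,j}\,q_Q^{\binom j2-d_Q(j)}\leq q_Q^{-j/2}.
\]
So the product of the series \eqref{eq:qbinom} over $\cQ_0$ may be integrated term by term. We obtain $\sigma(0)=\sigma'(0)$.

By Lemma~\ref{lem:Z}, the probability that $r(L)=r$ and $A(L)\equiv A\pmod{p^k}$ differs by $o(1)$ from the same probability for $L'$. Proposition~\ref{prop:haar} now gives the convergence.

For several primes, use the product of the functions $Z$ and the union of the sets $\cQ_0$. Equation~\eqref{eq:stat} still holds, since Proposition~\ref{prop:mixing} applies to the direct sum of the modules involved. The argument is unchanged, and Haar weights at distinct primes are independent.
\end{proof}

This completes the proof of the Main Theorem.

\section{Identifying the law for free actions}\label{sec:free}

In this section $p$ is odd and $V$ consists of $n$ copies of $\Gamma$. By the Main Theorem we may work with a Haar form $L$ on $N$. We count the ways of identifying its cokernel with $(M,b)$, as is done for $\Gamma=1$ in \cite{CKLPW}. Parity conditions at symplectic modules, like our condition (2), also appear in the work of Sawin and Wood on $3$-manifolds \cite{SW}.

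Write $P=\ZZ_p^V$, a free lattice, and from now on $D=N^*\subset P$. Let $S(X)$ be the lattice of symmetric tensors in $X\otimes X$. The forms on $N$ and on $D$ are $S(D)^\Gamma$ and $S(N)^\Gamma$. There are exact sequences
\begin{equation}\label{eq:sym}
0\to S(D)\to S(P)\to P\to0,\qquad 0\to P\to S(P)\to S(N)\to0,
\end{equation}
given by row sums and by $y\mapsto y\otimes\one+\one\otimes y$. Both split, because $P$ is projective. The lattice $S(P)$ is a permutation lattice with stabilizers of order at most $2$, so it is projective. Hence so are $S(D)$ and $S(N)$. Their invariant elements are therefore traces, and \emph{every form on $N$ or $D$ factors through a projective lattice}.

The sequence $0\to D\to P\to\ZZ_p\to0$ gives an exact sequence
\[
0\to M^\Gamma\to M^n\to\Hom_\Gamma(D,M)\to H^1(\Gamma,M)\to0.
\]
So each class $\alpha$ comes from $|M|^n/|M^\Gamma|$ maps $F:D\to M$. Their values on the free summand of $D$ of rank $n-1$ are uniformly distributed, so a proportion $1-o(1)$ of them are surjective.

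For surjective $F$, let $\Omega_F$ be the set of forms $L$ for which $F$ induces an isomorphism $\coker L\to(M,b)$. Then
\begin{equation}\label{eq:count}
|\Aut_\Gamma(M,b)|\;\PP\big(\coker L\cong(M,b)\big)=\sum_F\PP(\Omega_F).
\end{equation}

Let $\iota:N'\to D$ be the inclusion of $N'=\ker F$. Since $H^1(\Gamma,S(N))=0$, the pairing $b(F\cdot,F\cdot)$ has a \textbf{lift} $\beta$ to an invariant symmetric $\QQ_p$-valued form on $D$. The lifts make up a coset of $S(N)^\Gamma$. Each one restricts to a map $\beta:N'\to N$, and we call it invertible if this map is an isomorphism. The set $\Omega_F$ consists of the inverses of the invertible lifts.

\begin{lemma}\label{lem:lifts}
An invertible lift exists if and only if the class $\alpha$ of $F$ is admissible. In that case the proportion of invertible lifts tends to $\prod_{Q\in\cQ_0}c_Q$, uniformly in $F$.
\end{lemma}

\begin{proof}
A lift maps the sequence $0\to N'\to D\to M\to0$ to the sequence
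\[
0\to N\to N\otimes\QQ_p\to\Hom(D,\QQ_p/\ZZ_p)\to0.
\]
The map on the right is $F^\vee:m\mapsto b(m,F\cdot)$. Since $P$ is free, we have
\[
\widehat H^i(H,D)=\widehat H^{i-1}(H,\ZZ_p),\qquad
\widehat H^i(H,\Hom(D,\QQ_p/\ZZ_p))=\widehat H^{i+1}(H,\QQ_p/\ZZ_p).
\]
Under these identifications $F$ and $F^\vee$ induce, up to sign, the two products with $\alpha$. Comparing the long exact sequences shows that condition (1) holds exactly when $\iota$ induces zero and $\beta:N'\to N$ induces isomorphisms, on all Tate cohomology groups of all subgroups.

If $\beta$ is invertible, then $\iota\beta^{-1}$ is a form on $N$ and so factors through a projective. Thus (1) is necessary, and we assume it from now on.

Choose a free lattice $P'$ mapping onto $N$. The kernel of the resulting surjection $N'\oplus P'\to N$ is cohomologically trivial, hence projective, and so the surjection splits. Consequently $\bar\beta_Q$ is bijective for every nonprojective indecomposable $Q$ and every lift $\beta$.

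Because $b$ is perfect, an element of $D$ that $\beta$ sends into $N$ lies in $N'$. So $(\beta,\iota):N'\to N\oplus D$ has torsion-free cokernel. It thus carries projective summands to summands, and $(\bar\beta_Q,\bar\iota_Q)$ is injective for projective $Q$.

Write $N'=X\oplus Y'$ and $D=X\oplus Y$, with $X$ projective and $\iota=1\oplus\iota'$, where $\bar\iota'_Q=0$ for all projective $Q$. Since $F(X)=0$, some lift has the shape $0\oplus\beta'$, with $\beta':Y'\to Y^*$. By the last two paragraphs every $\bar\beta'_Q$ is injective. The lattices $Y'$ and $Y^*$ have equal rank, so $\beta'$ is an isomorphism.

Any other lift is obtained by adding a form $\Xi$ on $D$, and it restricts to
\[
\begin{pmatrix}\Xi_{XX}&\Xi_{XY}\iota'\\ \Xi_{YX}&\beta'+\Xi_{YY}\iota'\end{pmatrix}:X\oplus Y'\to X^*\oplus Y^*.
\]
Its residue maps at nonprojective $Q$ are bijective. At projective $Q$ the terms involving $\iota'$ vanish. So the lift is invertible exactly when $\Xi_{XX}$ is unimodular. By Corollary~\ref{cor:allowable}, it remains to show that the multiplicities in $X$ tend to infinity, and are allowable exactly when (2) holds.

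We have $N'\cong X\oplus Y^*$ and $N=X^*\oplus Y^*$. The lattices $N'$ and $N$ have the same character, so the projective lattices $X$ and $X^*$ are isomorphic.

Let $Q$ be the projective cover of a simple module $S$. A map to $Q$ is radical exactly when its composite with $Q\to S$ is zero. Maps $D\to Q$ extend to $P$, and maps $P\to S$ lift to $Q$. The multiplicity of $Q$ in $X$ is therefore the rank of the restriction map $\Hom_\Gamma(P,S)\to\Hom_\Gamma(N',S)$. Since $P/N'\cong M_\alpha$, this rank is
\[
\dim\Hom_\Gamma(P,S)-\dim\Hom_\Gamma(M_\alpha,S).
\]
The first term is the multiplicity of $Q$ in $P$. It tends to infinity, and it is even for symplectic $Q$. The second term is bounded. This finishes the proof.
\end{proof}

\begin{lemma}\label{lem:jacobian}
If $\Omega_F\neq\emptyset$, then $[S(D)^\Gamma:S(N')^\Gamma]=|M|^n\,\omega(M)/|M^\Gamma|$.
\end{lemma}

\begin{proof}
Numerical equalities in this proof are equalities of $p$-adic valuations. Take $L\in\Omega_F$. View $N'=LN\subset D\subset N$ as lattices in one vector space $\mathbf V$, on which $L$ acts.

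By \eqref{eq:sym}, the index $[S(N)^\Gamma:S(D)^\Gamma]$ is the determinant of the map $y\mapsto|V|y+(\sum_vy_v)\one$ on $P^\Gamma$. This determinant is $2|V|^n$.

The index $[S(N)^\Gamma:S(N')^\Gamma]$ is the determinant of $L\otimes L$ on $S(\mathbf V)^\Gamma$. Extend scalars to an algebraic closure. For an irreducible character $\chi$, let $\nu(\chi)$ be its Frobenius--Schur indicator, and $\delta_\chi$ the determinant of $L$ on its multiplicity space in $\mathbf V$. That space has dimension $m_\chi=n\chi(1)$, except that $m_1=n-1$.

The space $S(\mathbf V)^\Gamma$ is a direct sum of symmetric squares of multiplicity spaces (when $\nu=1$), exterior squares (when $\nu=-1$), and tensor products over dual pairs (when $\nu=0$). Hence
\[
[S(N)^\Gamma:S(N')^\Gamma]=\prod_\chi\delta_\chi^{\,m_\chi+\nu(\chi)}
=\frac{\det(L|\mathbf V)^n}{\det(L|\mathbf V^\Gamma)}\prod_H\det(L|\mathbf V^H)^{a_H},
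\]
because $\sum_\chi\nu(\chi)\chi$ counts square roots.

For $H\leq\Gamma$ we have $N^H=P^H/\ZZ_p\one$, so $[N^H:D^H]=|V|/|H|$. Since $L$ factors through a projective, the sequence
\[
0\to N^H\xrightarrow{L}D^H\to M^H\to H^1(H,N)\to0
\]
is exact. The last group is $H^2(H,\ZZ_p)$, whose order is the $p$-part of $|H^{\mathrm{ab}}|$. Therefore
\[
\det(L|\mathbf V^H)=|V|\,|M^H|/\eta(H).
\]
Substitute this above, use $\sum_Ha_H=\nu(1)=1$, and divide by $|V|^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The derivative of $\beta\mapsto L=\beta^{-1}$ is $\Xi\mapsto-L\Xi L$. At an invertible lift it carries $S(N)^\Gamma$ onto $S(N')^\Gamma$. By the $p$-adic change of variables formula, $\PP(\Omega_F)$ is the proportion of invertible lifts divided by the index in Lemma~\ref{lem:jacobian}.

There are $(\adm(M,b)+o(1))\,|M|^n/|M^\Gamma|$ surjections with admissible class. The formula now follows from \eqref{eq:count} and Lemma~\ref{lem:lifts}. If an admissible class exists then the limit is positive, so some graph realizes $(M,b)$. If none exists, then $\Omega_F$ is empty for all $F$ and all $n$.
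\end{proof}

\begin{example}
Let $\Gamma=\ZZ/p$. The zero module has no admissible class, so $p$ always divides $\kappa(G)$. For $M=\ZZ/p$, the admissible classes are the $p-1$ nonzero ones. There are two pairings up to isomorphism, each with two automorphisms. Thus $p^2\nmid\kappa(G)$ with limiting probability $(1-p^{-1})\prod_{i\geq1}(1-p^{1-2i})$.
\end{example}

\section{Reflective symmetry}\label{sec:reflect}

In the setting of Theorem~\ref{thm:berget} no edge crosses the axis. We handle this by applying Theorem~\ref{thm:reduced} to the half graph $X$. The reduced form is suited to this because it only discards functions that vanish on the axis.

\begin{proof}[Proof of Corollary~\ref{cor:berget}]
Let $N$ and $L$ be the lattice and Laplacian of $X$, which is connected with probability tending to $1$. For $\Gamma=1$ the group $\cT$ contains all squares of linear functionals, hence all forms. The limit of $A(L)$ thus does not depend on the prescribed weights, and it is also the limit of $A(L'')$.

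A function on $G$ is a pair of functions on $X$ that agree on the axis. The Laplacian form of $G$ is the sum of the two copies of $L$, minus the Laplacian form of the axis. The two copies of $W'$ are orthogonal and unimodular. Splitting them off replaces each copy of $L$ by $A(L)$.

The determinant of the resulting form is a polynomial in $A(L)$. It is nonzero at a large positive definite integral form, so it is almost surely nonzero in the limit. Hence $K(G)_p$ converges in distribution, as in Section~\ref{sec:forms}.

Now let $p=2$. Bicycles of $G$ correspond to functions that are harmonic modulo $2$, taken modulo constants. The $\phi$-fixed ones correspond to functions on $X$ that are harmonic off the axis, and whose restriction is harmonic for the axis itself. As the axis is a forest, the last condition means being constant on each of its components.

Let $N_+\subset N$ consist of the functions constant on each component of the axis, and $N_-\subset N_+$ of those constant on the whole axis. We have shown that the $\phi$-fixed bicycles form the kernel of
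\[
L:N_+/2\to N_-^*/2.
\]
The dimensions of these spaces differ by $\ell-1$. By Theorem~\ref{thm:berget}, the dimension $e$ of $\ker f^*$ equals that of the cokernel of this map. Since $W\subset N_-$, it is determined by $A(L)$ modulo $2$. We may therefore compute its limiting law using $L''$.

In that case $e$ is the left nullity of a uniform symmetric $m\times m$ matrix over $\ZZ/2$, with $\ell-1$ uniform columns appended, where $m\to\infty$. So
\[
\EE\gauss ej=\gauss mj2^{-j(m-j)-\binom{j+1}2-j(\ell-1)}\longrightarrow\frac{2^{-\binom j2-\ell j}}{(2)_j},
\]
and the limit is also an upper bound. By \eqref{eq:qbinom} and Euler's identity,
\[
\PP(e=0)\longrightarrow\sum_{j\geq0}\frac{(-2^{-\ell})^j}{(2)_j}=\prod_{i\geq\ell}\frac1{1+2^{-i}}.
\]
Finally, $\PP(e=j)$ is $\EE\gauss ej$ times the probability of nullity zero in size $m-j$.
\end{proof}

\section{Open problems}

The Main Theorem describes the limit for every action and prime, but we have a closed formula for each probability only when the action is free and $p$ is odd. A general formula would presumably involve the critical groups of all the quotients $G/H$ together with the maps between them.

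We have kept the prescribed graph $G_0$ fixed. If the axis has many components, Theorem~\ref{thm:berget} forces $K(G)$ to have large $2$-rank, much as genus theory does for class groups. One would like to know the law of $2K(G)_2$ when the axis grows as quickly as the graph does.

Nguyen and Wood \cite{NW} control all primes at once for graphs without symmetry. An equivariant version of their work could give the probability that $K(G)$ is a cyclic $\ZZ\Gamma$-module.

\appendix

\section{Forms on lattices}\label{sec:lattices}

The reduction of forms modulo the radical goes back to Quebbemann, Scharlau and Schulte \cite{QSS}. We prove the statements used above.

Lattices satisfy the Krull--Schmidt theorem \cite{CR}. The radical maps form an ideal that is closed under duality and contains all multiples of $p$. For $Q$ indecomposable, let $\bar X_Q$ be the quotient of $\Hom_\Gamma(Q,X)$ by the radical maps. This is a vector space over $k_Q$, whose dimension is the multiplicity of $Q$ in $X$.

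A map $g:X\to Y$ induces \textbf{residue maps} $\bar g_Q:\bar X_Q\to\bar Y_Q$, and every family of linear maps arises in this way. The map $g$ is radical, split injective or split surjective exactly when all $\bar g_Q$ are zero, injective or surjective, respectively. By Gaussian elimination, every map is the direct sum of an isomorphism and a radical map. The \textbf{corank} of a form $\Xi$ is the vector of dimensions of the spaces $\ker\bar\Xi_Q$.

In Section~\ref{sec:free} we also use the following facts \cite{Brown,CR}. A projective sublattice with torsion-free quotient is a summand. A map to a projective lattice extends from any sublattice with torsion-free quotient. The trace $\sum_g g\varphi g^{-1}$ of a $\ZZ_p$-linear map $\varphi$ factors through a projective lattice. Cohomologically trivial lattices are projective, and projective lattices are determined by their characters.

\begin{proposition}\label{prop:residue}
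Let $\Xi$ be a form on a lattice $X$. For linear $Q$, the maps $\bar\Xi_Q$ and $\bar\Xi_{Q^*}$ have equal rank. For self-dual $Q$, in suitable bases independent of $\Xi$, the matrix of $\bar\Xi_Q$ is Hermitian, symmetric or alternating according to the type of $Q$. If $\Xi$ is Haar distributed, then these matrices, one for each set $\{Q,Q^*\}$, are independent and uniform in their classes.
\end{proposition}

\begin{proof}
Decompose $X$ into indecomposables. The blocks of $\Xi$ satisfy $\Xi_{ba}=\Xi_{ab}^*$. For a Haar form, those on and above the diagonal are independent and Haar distributed. The map $\bar\Xi_Q$ involves only the blocks pairing a copy of $Q$ with a copy of $Q^*$. This proves the independence and the claims for linear $Q$.

Suppose that $\beta:Q\to Q^*$ is an isomorphism. The map $x\mapsto\beta^{-1}x^*\beta$ induces an automorphism $\sigma$ of $k_Q$. Let $u\in k_Q$ be the class of $\beta^{-1}\beta^*$. If we record a block $\beta x$ by the class of $x$, then transposition becomes $x\mapsto u\sigma(x)$. This is an involution, so $u\sigma(u)=1$ and $\sigma^2=1$.

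The possible diagonal entries form an additive group $I\subset k_Q$. Its elements are fixed by the involution. It contains every $x+u\sigma(x)$, and it is stable under multiplication by every $y\sigma(y)$.

If $\sigma\neq1$, Hilbert's Theorem 90 lets us rescale $\beta$ so that $u=1$. Then $I$ is the fixed field of $\sigma$, and we get the Hermitian matrices.

If $\sigma=1$, then $I$ is $0$ or $k_Q$, as every element of a finite field is a sum of squares. It is nonzero exactly when $Q$ carries a unimodular form. In that case $u=1$ and we get the symmetric matrices. Otherwise $1+u\in I$ forces $u=-1$, and we get the alternating matrices.
\end{proof}

Call a vector $(m_Q)$ of nonnegative integers \textbf{allowable} if $m_Q=m_{Q^*}$ for all $Q$, and $m_Q$ is even for symplectic $Q$.

\begin{corollary}\label{cor:allowable}
A lattice carries a unimodular form if and only if its multiplicities are allowable. In particular this holds for permutation lattices. Every form on such a lattice has allowable corank.

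Let $r$ be the corank of a Haar form on $\bigoplus_{Q\in\cQ}Q^{m_Q}$, with $(m_Q)$ allowable. The $r_Q$ with $Q\in\cQ_0$ are independent, and
\[
\EE\gauss{r_Q}{j}\leq4\,q_Q^{-d_Q(j)}.
\]
As $m_Q\to\infty$, the law of $r_Q$ tends to $\lambda_Q$. In particular $\PP(r_Q=0)\to c_Q$.
\end{corollary}

\begin{proof}
The first paragraph follows from Proposition~\ref{prop:residue}, since alternating matrices have even rank. A fixed $j$-dimensional subspace lies in the kernel of a uniform $m\times m$ matrix of the type of $Q$ with probability $q^{-j(m-j)-d_Q(j)}$. There are at most $4q^{j(m-j)}$ such subspaces. The limit laws are the classical ones \cite{FG}.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\Xi$ be a form on $W$ of corank $r$, and put $U=\bigoplus Q^{r_Q}$. Call $\pi:W\to U$ \textbf{good} if each $\bar\pi_Q$ maps $\ker\bar\Xi_Q$ isomorphically onto $\bar U_Q$. A good map has a section giving a decomposition
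\[
W=U\oplus W',\qquad W'=\ker\pi,\qquad \bar U_Q=\ker\bar\Xi_Q.
\]
For any decomposition $W=U\oplus W'$, a form has residue kernels $\bar U_Q$ if and only if its blocks $\Xi_{UU}$ and $\Xi_{W'U}$ are radical and $\Xi_{W'W'}$ is unimodular.
\end{lemma}

\begin{proof}
Lift the inverses of the isomorphisms $\ker\bar\Xi_Q\to\bar U_Q$ to a map $\theta:U\to W$. Then $\pi\theta$ is an automorphism, and $\theta(\pi\theta)^{-1}$ is the required section.

The residue kernels contain the spaces $\bar U_Q$ exactly when $\Xi_{UU}$ and $\Xi_{W'U}$ are radical. By symmetry $\Xi_{UW'}$ is then radical too. Equality therefore holds exactly when $\Xi_{W'W'}$ is split injective. Since $W'$ and its dual have equal rank, this means that it is an isomorphism.
\end{proof}

\end{document}
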